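\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\mathbb D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oU}{\overline\Upsilon}
\newcommand{\oH}{\overline H}

\begin{document}

\title[Sharp Estimates for Reactive Transport in Fractured Media]{Sharp Pointwise and Energy Estimates for Nonlinear Reactive Transport in Heterogeneously Fractured Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reaction--diffusion in two planar bulk domains, coupled to convection-dominated transport in a rough perforated fracture of thickness $\eps$. Mel'nyk, Pop and Rohde derived a hyperbolic--parabolic limit of this problem and proved an energy error estimate of order $\eps^{1/2}$. With different correctors we obtain the optimal order $\eps$, both in the energy norm and pointwise. The proof allows Lipschitz walls without symmetry, measurable coefficients in the fracture, $C^{1,1}$ surface kinetics without support conditions, and all intensity parameters $\alpha,\beta\ge1$. If exchange takes place at the outlet, a logarithmic factor appears there, and we show that it is necessary. For smooth localized data and even walls we justify an asymptotic expansion to every order.
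\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dissolved species travel along a thin fracture much faster than through the surrounding matrix, and they react on its walls and on the obstacles inside it. Such a fracture is expensive to resolve numerically, so it is usually replaced by an interface carrying an effective transport law. We determine the size of the error made in this replacement.

Mel'nyk, Pop and Rohde \cite{MPR} carried out the reduction for a fracture whose thickness and period are of order $\eps$ and whose P\'eclet number is of order $\eps^{-1}$. Their limit couples parabolic systems in the bulk to a semilinear hyperbolic system on the interface. Their main result \cite[Theorem~5.1]{MPR} bounds the energy error of an explicit approximation by $C\eps^{1/2}$ in the bulk and by $C\eps$ in the fracture. As the fracture has area of order $\eps$, both bounds express a relative accuracy $\eps^{1/2}$. They assume smooth even walls, a potential flow, and $C^3$ kinetics that vanish near the ends of the fracture and for small times. The two intensity parameters of the surface reactions are fixed at $\alpha=\beta=1$.

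We improve this theorem in three ways.
\begin{itemize}
\item Theorem~\ref{main} raises the two energy bounds to $C\eps$ and $C\eps^{3/2}$. It also shows that the homogenized solution is accurate to order $\eps$ \emph{pointwise}, once the outlet layer is added in the fracture. The constants are uniform in $\alpha,\beta\ge1$.
\item The same theorem needs no symmetry, potential flow, compact support or delay. It therefore covers a linear exchange law acting along the whole fracture. Exchange at the outlet costs a logarithm in the bulk, but only near the outlet side.
\item For smooth localized data and even walls, Theorem~\ref{allorders} gives an expansion to every order. Its zeroth partial sum already has the accuracy obtained in \cite{MPR}. The expansion also identifies the influence of the fracture for $\alpha,\beta>1$, a question raised in \cite[Section~6]{MPR}.
\end{itemize}
Proposition~\ref{sharp} shows that the exponents and the logarithm in Theorem~\ref{main} are attained, and that the $C^{1,1}$ assumption cannot be lowered on the H\"older scale. It also shows that the approximation of \cite{MPR} is in general no better than $\eps^{1/2}$. The reason is that its correctors do not contain the oscillating part of the reaction fluxes. Ours do, and we justify them by a pointwise stability estimate for the coupled system. The energy estimates follow from the pointwise one.

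We now describe the closest other work. For a diffusive thin layer, Gahn, J\"ager and Neuss-Radu \cite{GJN} obtained $H^1$ errors of orders $\eps^{1/2}$ and $\eps$; their limit problem is parabolic. Maximum-norm estimates for convection-dominated thin networks without a bulk are given in \cite{MR24}. The recent paper \cite{MR26} proves energy estimates for a branched fracture with straight sides, localized kinetics and a weaker lateral reaction. None of these covers the problem studied here.

Several of our tools are classical. Flux conditions on oscillating boundaries were homogenized in \cite{CFP}. Boundary-layer correctors giving energy accuracy $\eps$ for the Poisson equation appear in \cite{NNM}, and the effect of lateral corners is studied in \cite{Mil}. Interpolating correctors between lattice points follows an idea of Griso \cite{Gri}. The decay of convective boundary layers is analyzed in \cite{PP} and \cite{MPR}. Our bound \eqref{kint} is a parabolic version of a Green function estimate of Dong and Kim \cite{DK}.

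Section~\ref{s2} states the problem. Section~\ref{s3} introduces the cell and boundary-layer problems, and Section~\ref{s4} treats the homogenized problem. The main theorem is proved in Section~\ref{s5}. Section~\ref{s6} contains the complete expansion and the lower bounds, and Section~\ref{s7} records what remains open.

\section{Problem statement}\label{s2}

\paragraph*{\bf Domain structure}
Let $h_\pm$ be positive, $1$-periodic Lipschitz functions, and put
\[
Y=\{\xi:\ 0<\xi_1<1,\ -h_-(\xi_1)<\xi_2<h_+(\xi_1)\}.
\]
Let $T_0$ be a possibly empty open set with $\overline{T_0}\subset Y$, such that $Y_0=Y\setminus\overline{T_0}$ is a connected Lipschitz domain. Denote the upper and lower walls of $Y$ by $S^\pm$, and set $\Sigma=S^+\cup S^-\cup\partial T_0$. Repeating $Y_0$ periodically in $\xi_1$ gives an infinite perforated strip $\mathcal Y$.

Put $\Omega^+=(0,\ell)\times(0,\mathfrak h^+)$ and $\Omega^-=(0,\ell)\times(-\mathfrak h^-,0)$. For $\eps=\ell/n$, with $n$ a large integer, the fracture and the bulk domains are
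\[
\Omega^f_\eps=\eps\mathcal Y\cap\{0<x_1<\ell\},\qquad
\Omega^\pm_\eps=\{x\in\Omega^\pm:\ \pm x_2>\eps h_\pm(x_1/\eps)\}.
\]
The fracture has walls $S^\pm_\eps$ and obstacle boundaries $G_\eps$, whose union is $\Sigma_\eps$. The unit normal $\nu$ always points out of the fracture.

\paragraph*{\bf Problem}
The concentrations $u^\pm_\eps$, $u^f_\eps$ take values in $\mathbb R^{\mathcal M}$. For $0<t<T$ they satisfy
\begin{equation}\label{probl}
\left\{\begin{array}{rcll}
\partial_tu^\pm_\eps-D^\pm\Delta u^\pm_\eps&=&F^\pm(u^\pm_\eps,x,t)&\text{in }\Omega^\pm_\eps,\\[2pt]
D^\pm\nabla u^\pm_\eps\cdot\nu&=&\Upsilon^\pm(u^\pm_\eps,u^f_\eps,\frac x\eps,x_1,t)&\text{on }S^\pm_\eps,\\[2pt]
\partial_tu^f_\eps+V(\frac x\eps)\cdot\nabla u^f_\eps&=&\eps\Div\big(\D(\frac x\eps)\nabla u^f_\eps\big)&\text{in }\Omega^f_\eps,\\[2pt]
-\eps\D\nabla u^f_\eps\cdot\nu&=&\eps^\alpha\Phi^\pm(u^\pm_\eps,u^f_\eps,\frac x\eps,x_1,t)&\text{on }S^\pm_\eps,\\[2pt]
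-\eps\D\nabla u^f_\eps\cdot\nu&=&\eps^\beta\Psi(u^f_\eps,\frac x\eps,x_1,t)&\text{on }G_\eps,
\end{array}\right.
\end{equation}
with zero initial values and the Dirichlet conditions
\begin{equation}\label{dir}
u^\pm_\eps=0\ \text{ on }\partial\Omega^\pm_\eps\setminus S^\pm_\eps,\qquad
u^f_\eps|_{x_1=0}=0,\qquad u^f_\eps|_{x_1=\ell}=q(t).
\end{equation}
Here $\alpha,\beta\ge1$, and the bulk sources are included in $F^\pm$. Linear operators act componentwise. The coefficients $D^\pm$ and $\D$ may depend on the species, whose index we omit.

\paragraph*{\bf Assumptions on the data}
\begin{description}
\item[A1] $D^\pm$ are positive constants. The matrices $\D(\xi)$ are bounded, measurable, periodic and uniformly positive definite.
\item[A2] $V$ is bounded, measurable and periodic, and $\int_{\mathcal Y}V\cdot\nabla\phi\,d\xi=0$ for all $\phi\in W^{1,1}(\mathcal Y)$ with bounded support. Moreover $\hat v:=\langle V_1\rangle>0$, where $\langle\cdot\rangle$ is the mean over $Y_0$.
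\item[A3] $F^\pm$ are bounded and Lipschitz, and $F^\pm(0,x,0)=0$. The functions $\Upsilon^\pm,\Phi^\pm,\Psi$ are measurable and periodic in $\xi$. They are bounded in $C^{1,1}$ with respect to the other variables, uniformly in $\xi$, and vanish when all concentrations vanish.
\item[A4] $q$ is Lipschitz and $q(0)=0$.
\end{description}
The assumptions of \cite{MPR} imply A1--A4. Unbounded kinetics are covered by Corollary~\ref{local}.

Set $a=\eps^{\alpha-1}$ and $b=\eps^{\beta-1}$, and define $H=a\Phi^\pm$ for $\xi\in S^\pm$ and $H=b\Psi$ for $\xi\in\partial T_0$. We treat $(a,b)\in[0,1]^2$ as independent parameters. All constants are independent of $\eps$, $a$ and $b$.

\paragraph*{\bf Weak formulation}
Let
\[
\fa_\eps(y,\phi)=\int_{\Omega^f_\eps}\big(\eps\D(\tfrac x\eps)\nabla y\cdot\nabla\phi+V(\tfrac x\eps)\cdot\nabla y\,\phi\big)dx.
\]
A triple $R=(R^+,R^-,R^f)$ is \emph{admissible} if it lies in $L^2(0,T;H^1)$, has time derivative in the corresponding dual space, vanishes at $t=0$ and satisfies \eqref{dir}. Its \emph{residuals} are the functionals
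\begin{align*}
\phi&\mapsto\langle\partial_tR^\pm,\phi\rangle+\int_{\Omega^\pm_\eps}\big(D^\pm\nabla R^\pm\cdot\nabla\phi-F^\pm(R^\pm)\phi\big)dx+\int_{S^\pm_\eps}\Upsilon^\pm(R)\phi\,dl,\\
\phi&\mapsto\langle\partial_tR^f,\phi\rangle+\fa_\eps(R^f,\phi)+\eps\int_{\Sigma_\eps}H(R)\phi\,dl,
\end{align*}
on $H^1$ functions vanishing on the Dirichlet boundary. A weak solution is an admissible triple with zero residuals. For fixed $\eps$ it exists and is unique, by the usual contraction argument for Lipschitz nonlinearities. We use the energy norms of \cite{MPR}:
\begin{align*}
\|y\|_\pm&=\max_t\|y\|_{L^2(\Omega^\pm_\eps)}+\|\nabla y\|_{L^2(\Omega^\pm_\eps\times(0,T))},\\
\|y\|_f&=\max_t\|y\|_{L^2(\Omega^f_\eps)}+\sqrt\eps\,\|\nabla y\|_{L^2(\Omega^f_\eps\times(0,T))}.
\end{align*}

\section{Formal asymptotic analysis}\label{s3}

We repeatedly use the local De Giorgi--Nash estimate \cite[Chapter~III, \S\S8, 10]{LSU} in the following form.

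\smallskip
\noindent{\bf(DG)} \emph{Let $y$ solve $\partial_\tau y-\Div(\D\nabla y)+V\cdot\nabla y=f+\Div G$ in a planar Lipschitz domain, with conormal flux $g$ or Dirichlet values $y_D$ on the boundary. The supremum of $|y|$ on a backward cylinder of unit size is at most}
\[
C\big(\|y\|_{L^2}+\|f\|_{L^\infty_\tau L^2_\xi}+\|G\|_\infty+\|g\|_\infty+\|y_D\|_\infty\big),
\]
\emph{the norms being taken on a slightly larger cylinder. If $y_D=0$, the same bound holds for the H\"older norm with some exponent $\mu\in(0,1)$.}
\smallskip

To apply the cited results at a conormal boundary, straighten it by a shear, reflect evenly, and write the flux as the divergence of a bounded field. This preserves the vertical Dirichlet sides. We fix $\mu$ small enough for all the operators below.

\subsection{Analysis in the fracture}
Write $\fa(y,\phi)=\int(\D\nabla y\cdot\nabla\phi+V\cdot\nabla y\,\phi)\,d\xi$. For a triple $\mathsf r=(f,G,g)$ put
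\[
\langle\mathsf r,\phi\rangle=\int_{Y_0}(f\phi+G\cdot\nabla\phi)\,d\xi+\int_\Sigma g\phi\,dl,\qquad
\|\mathsf r\|=\|f\|_{L^2(Y_0)}+\|G\|_\infty+\|g\|_\infty .
\]

\begin{lemma}\label{cell}
If $\langle\mathsf r,1\rangle=0$, there is a unique periodic $N\in H^1(Y_0)$ with $\langle N\rangle=0$ such that $\fa(N,\phi)=-\langle\mathsf r,\phi\rangle$ for all periodic $\phi\in H^1(Y_0)$. It satisfies $\|N\|_{H^1}+\|N\|_\infty\le C\|\mathsf r\|$.
\end{lemma}
\begin{proof}
By A2, the convective term vanishes in $\fa(N,N)$ and in $\fa(N,1)$. Apply the Lax--Milgram theorem on functions of mean zero, and then (DG).
\end{proof}

By periodization, the same identity holds on $\mathcal Y$ for test functions with bounded support. The ansatz $u^f_\eps\approx w_0(x_1,t)+\eps N(x/\eps,x_1,t)$ leads to this cell problem with
\begin{equation}\label{rdef}
\mathsf r(x_1,t)=\big(\partial_tw_0+V_1\partial_1w_0,\ \ \partial_1w_0\,\D e_1,\ \ H_0\big).
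\end{equation}
Here and below $H_0$ and $\Upsilon^\pm_0$ denote $H$ and $\Upsilon^\pm$ evaluated at the limit concentrations $u_0^\pm(x_1,0,t)$ and $w_0(x_1,t)$. They still depend on $\xi$.

\subsection{The outlet layer}
Let $\mathcal Y^-=\mathcal Y\cap\{\xi_1<0\}$.

\begin{lemma}\label{outlet}
There are $\kappa,c>0$ with the following properties.

{\rm(i)} On any union of consecutive cells, every $z\in H^1$ vanishing at the ends satisfies
\[
\fa(e^{\kappa\xi_1}z,e^{-\kappa\xi_1}z)\ge c\|z\|_{H^1}^2 .
\]

{\rm(ii)} Let $e^{-\kappa\xi_1}f\in L^2(\mathcal Y^-)$, and let $y_D$ be the trace on $\{\xi_1=0\}$ of a bounded $H^1$ function. There is a unique $y$ with $e^{-\kappa\xi_1}y\in H^1(\mathcal Y^-)$ and trace $y_D$ such that $\fa(y,\phi)=\int f\phi$ for test functions with bounded support and zero trace on $\{\xi_1=0\}$. Moreover, $e^{-\kappa\xi_1}y$ is bounded.
\end{lemma}
\begin{proof}
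By A2, the form in (i) equals
\[
\int\D(\nabla z+\kappa ze_1)\cdot(\nabla z-\kappa ze_1)+\kappa\int V_1z^2 .
\]
On each cell, $\int(V_1-\hat v)z^2=\int(V_1-\hat v)(z^2-\langle z\rangle^2)$. By Poincar\'e's inequality this is at most $C\|z\|_2\|\nabla z\|_2$ in modulus. Hence the form is bounded below by
\[
c_0\|\nabla z\|_2^2+\kappa\hat v\|z\|_2^2-C\kappa\|z\|_2\|\nabla z\|_2-C\kappa^2\|z\|_2^2,
\]
which is coercive for small $\kappa$. Part (ii) follows from (i), the Lax--Milgram theorem and (DG).
\end{proof}

We write $\Pi$ for the solution with $f=0$ and $y_D=1$. Thus $|\Pi|\le Ce^{\kappa\xi_1}$.

\subsection{Analysis in the bulk domains}
Put $\Xi^\pm=\{0<\xi_1<1,\ \pm\xi_2>h_\pm(\xi_1)\}$ and
\[
\varpi(\xi)=\min\{1,\ \pm\xi_2-h_\pm(\xi_1)\}^{\mu-1}e^{-|\xi_2|}.
\]
The integrals of $\varpi$ over vertical lines are uniformly bounded.

\begin{lemma}\label{wall}
Let $|f|\le\varpi$, $|g|\le1$ and $\int_{\Xi^\pm}f=\int_{S^\pm}g$. The problem $-\Delta Z=f$ in $\Xi^\pm$, $\partial_\nu Z=g$ on $S^\pm$ has a unique periodic solution with $\nabla Z\in L^2$ that tends to zero at infinity. It satisfies
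\[
|Z|\le Ce^{-|\xi_2|},\qquad|\nabla Z|\le C\varpi,\qquad\|\nabla Z\|_{L^2(\Xi^\pm)}\le C.
\]
\end{lemma}
\begin{proof}
Take the upper sign. Write $f=-\partial_2G$ with $G=\int_{\xi_2}^\infty f$, so that $|G|\le Ce^{-\xi_2}$. The functional $\int f\phi-\int_{S^+}g\phi$ vanishes on constants. By the trace and Poincar\'e inequalities it is bounded by $C\|\nabla\phi\|_2$. This gives a solution, unique up to a constant.

Above the wall, expand $Z$ in a Fourier series in $\xi_1$. The mean tends to a constant at the rate $e^{-\xi_2}$, and we subtract this constant. The remaining part decays at the same rate because $2\pi>1$. Interior estimates give the pointwise bounds away from the wall. Near the wall $Z\in C^\mu$ by (DG). The interior gradient estimate at distance $s$ from the wall then gives $|\nabla Z|\le C(s^{-1}s^\mu+s\cdot s^{\mu-1})$.
\end{proof}

For $f=0$ we denote the solution by $\mathcal Z^\pm[g]$. The ansatz $u^\pm_\eps\approx u^\pm_0+\eps Z^\pm$ leads to
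\begin{equation}\label{Zdef}
Z^\pm(\cdot,x_1,t)=\mathcal Z^\pm\big[\Upsilon^\pm_0/D^\pm-\nabla u^\pm_0(x_1,0,t)\cdot\nu\big].
\end{equation}
Note that $\int_{S^\pm}\nu\,dl=\pm e_2$, whether or not $h_\pm$ is even.

\section{The homogenized problem}\label{s4}

Put $\oU^\pm=\int_{S^\pm}\Upsilon^\pm dl_\xi$ and $\oH=|Y_0|^{-1}\int_\Sigma H\,dl_\xi$. The solvability conditions for \eqref{rdef} and \eqref{Zdef} give
\begin{equation}\label{hom}
\left\{\begin{array}{rcll}
\partial_tu_0^\pm-D^\pm\Delta u_0^\pm&=&F^\pm(u_0^\pm,x,t)&\text{in }\Omega^\pm,\\[2pt]
\pm D^\pm\partial_2u_0^\pm&=&\oU^\pm(u_0^\pm,w_0,x_1,t)&\text{on }\{x_2=0\},\\[2pt]
\partial_tw_0+\hat v\,\partial_1w_0&=&-\oH(u_0^+,u_0^-,w_0,x_1,t)&\text{on }\{x_2=0\}.
\end{array}\right.
\end{equation}
The initial values are zero, $u_0^\pm=0$ on the rest of $\partial\Omega^\pm$, and $w_0(0,t)=0$. For $a=b=1$ this is the limit problem of \cite{MPR}.

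The effective flux at the outlet is
\[
g^\pm_\ell(t)=\oU^\pm(0,w_0(\ell,t),\ell,t).
\]
We set $\omega=0$ if $g^+_\ell\equiv g^-_\ell\equiv0$, and $\omega=1$ otherwise. Under the assumptions of \cite{MPR} one always has $\omega=0$.

\begin{lemma}\label{reg}
Problem \eqref{hom} has a unique continuous weak solution. The functions $u_0^\pm$, $\partial_tu_0^\pm$, $w_0$, $\partial_tw_0$ and $\partial_1w_0$ are bounded. With $r=|x-\ell e_1|$ and $\rho=\ell-x_1$, we have for $|x_2|\le\mathfrak h^\pm/2$
\begin{gather}
|\nabla u_0^\pm|\le C(1+|\log r|)^\omega,\qquad|\nabla^2u_0^\pm|\le Cr^{-\omega},\label{regu}\\
|\partial_1^2w_0|+|\partial_t\partial_1w_0|\le C(1+|\log\rho|),\label{regw}\\
\partial_1u_0^\pm(x_1,0,t)=-\frac{2g_\ell^\pm(t)}{\pi D^\pm}\log\rho+\mathcal O(1).\label{sing}
\end{gather}
\end{lemma}

\begin{proof}
{\bf1.} \emph{Existence and comparison.} Represent $u_0^\pm$ by Duhamel's formula with the mixed heat kernel of the rectangle. This kernel is obtained by reflections. Its integral over the rectangle is at most $1$, and its integral over the side $x_2=0$ is at most $Ct^{-1/2}$. Represent $w_0$ by
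\begin{equation}\label{char}
w_0(x_1,t)=-\int_0^{\min\{t,x_1/\hat v\}}\oH(\cdots)(x_1-\hat vs,t-s)\,ds .
\end{equation}
The resulting map is a contraction in the supremum norm with weight $e^{-\sigma t}$, for large $\sigma$. This gives existence and uniqueness. It also shows that a uniform change of size $\eta$ in $F^\pm,\oU^\pm,\oH$ changes the solution by at most $C\eta$.

Extend the nonlinearities to $t<0$ by their values at $t=0$. By A3, the solution extends by zero. Comparing it with its time translates shows that $\partial_tu_0^\pm$ and $\partial_tw_0$ are bounded.

\smallskip
{\bf2.} \emph{H\"older continuity.} The functions $u_0^\pm$ and their time difference quotients solve heat equations with uniformly bounded sources and fluxes, and they vanish for $t\le 0$. By (DG), $u_0^\pm$ and $\partial_tu_0^\pm$ are H\"older continuous up to the boundary.

By A3, the integrand in \eqref{char} vanishes on $\{t=0\}$ and on $\{x_1=0\}$. Differentiation therefore produces no boundary terms. So $\partial_tw_0$ solves the analogue of \eqref{char} with integrand $\oH_w\partial_tw_0+\oH_u\partial_tu_0+\oH_t$. This is a linear equation with H\"older coefficients, and Gronwall's inequality along characteristics shows that $\partial_tw_0$ is H\"older continuous. By \eqref{hom}, so is $\partial_1w_0$. Decreasing $\mu$ if necessary, all these functions are in $C^\mu$ with respect to $x$, uniformly in $t$.

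\smallskip
{\bf3.} \emph{The bulk.} Fix $t$ and omit the sign $+$; the lower domain is symmetric. Then $-D\Delta u_0=F-\partial_tu_0\in C^\mu$, and $D\partial_2u_0=g\in C^\mu[0,\ell]$ on $x_2=0$. Here $g(0)=0$ and $g(\ell)=g_\ell$. The function
\[
\mathsf s=x_2+\tfrac2\pi\big(\rho\log r-x_2\arg(\rho+ix_2)\big)
\]
is harmonic, vanishes on $\rho=0$, and has $\partial_2\mathsf s=1$ on $x_2=0$. Let $\zeta$ be a radial cutoff with small support that equals $1$ near $\ell e_1$. Write
\[
u_0=D^{-1}g_\ell\,\zeta\mathsf s+u'+u'',
\]
where $u'$ has a $C^\mu$ source and zero flux, and $u''$ is harmonic with flux $\tilde g=g-g_\ell\zeta$. Both have zero Dirichlet data.

We now use the Schauder estimates \cite[Chapters~4, 6]{GT}. Even reflection in $x_2$ gives $u'\in C^{2,\mu}$ for $x_2\le\mathfrak h/2$. Since $\tilde g$ vanishes at both ends, its odd periodic extension is in $C^\mu$. Hence $u''\in C^{1,\mu}$. This proves \eqref{sing} and the first bound in \eqref{regu}.

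It follows that $g=\oU(u_0,w_0,x_1,t)$ is in $C^{1,\mu}$ away from the outlet, and up to the outlet if $\omega=0$. Odd extension preserves $C^{1,\mu}$ for a function vanishing at the endpoint. So $u''\in C^{2,\mu}$ away from $\ell e_1$, and everywhere if $\omega=0$.

If $\omega=1$, then at distance comparable to $r$ from $\ell e_1$ we have
\[
|u''|\le Cr,\qquad|\tilde g|+r|\tilde g'|+r^{1+\mu}[\tilde g']_\mu\le C .
\]
The rescaled Schauder estimate gives $|\nabla^2u''|\le C/r$. The function $\mathsf s$ obeys the same bound.

\smallskip
{\bf4.} \emph{The interface.} Differentiating \eqref{char} in $x_1$ gives the same type of equation for $p=\partial_1w_0$, with integrand $Ap+B$. Here $A=\oH_w$ and $B=\oH_u\partial_1u_0+\oH_{x_1}$. By Step~3,
\[
|B|+|\partial_1A|\le C(1+|\log\rho|),\qquad|\partial_1B|\le C/\rho .
\]
Take difference quotients in $x_1$. The upper limit of integration contributes a bounded term, since $Ap+B$ is bounded at $x_1=0$. Gronwall's inequality gives
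\[
|\partial_1p|\le C+C\int_0^{x_1}\frac{dy}{\ell-y}.
\]
The equation $\partial_tp=-\hat v\partial_1p-Ap-B$ completes the proof of \eqref{regw}.
\end{proof}

\section{Asymptotic approximation and asymptotic estimates}\label{s5}

We use the notation
\[
d(x_1)=\min\{x_1,\ell-x_1\},\qquad
\Lambda(x_1)=1+\log\frac{\ell+\eps}{\ell-x_1+\eps},\qquad L=\Lambda(\ell).
\]
For $0\le j<n$ put $I_j=(j\eps,(j+1)\eps)$, $Y^j_\eps=\eps(Y_0+je_1)$ and $\Lambda_j=\sup_{I_j}\Lambda$. Then $L\asymp|\log\eps|$, while $\eps\sum_j\Lambda_j^2\le C$.

\subsection{Pointwise stability}
A bulk functional $\int_{\Omega^\pm_\eps}f\phi+\int_{S^\pm_\eps}g\phi$, with $f\in L^2$, is \emph{majorized by} $\fm$ if
\[
\int|f(x_1,x_2,t)|\,dx_2+|g(x_1,\pm\eps h_\pm(x_1/\eps),t)|\le\fm(x_1,t).
\]
A fracture functional
\[
\langle(f,G,g),\phi\rangle_\eps=\int_{\Omega^f_\eps}(f\phi+\eps G\cdot\nabla\phi)\,dx+\eps\int_{\Sigma_\eps}g\phi\,dl
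\]
is \emph{majorized by} $(m_j)$ if, for all $j$ and almost all $t$,
\[
\eps^{-1}\|f\|_{L^2(Y^j_\eps)}+\|G\|_{L^\infty(Y^j_\eps)}+\|g\|_{L^\infty(\Sigma_\eps\cap\partial Y^j_\eps)}\le m_j .
\]

\begin{lemma}\label{bulk}
Let $U$ solve the linear heat equation in $\Omega^\pm_\eps$ with zero initial and Dirichlet data, and with a right-hand side majorized by $\fm$. Then
\[
|U(x,t)|\le\int_0^t\!\!\int_0^\ell k_{t-s}(x_1,y)\,\fm(y,s)\,dy\,ds,
\]
where $k_\tau\ge0$ satisfies $\|k_\tau(x_1,\cdot)\|_{L^2(0,\ell)}\le C\tau^{-3/4}$ and
\begin{equation}\label{kint}
\int_0^Tk_\tau(x_1,y)\,d\tau\le C\Big(\frac{\min\{d(x_1),d(y)\}}{|x_1-y|}\Big)^{\mu}.
\end{equation}
\end{lemma}
\begin{proof}
Apply the shear $x_2\mapsto x_2\mp\eps h_\pm(x_1/\eps)$, which has Jacobian $1$, and reflect evenly across the straightened wall. We obtain a Dirichlet problem in a subdomain of $\{0<x_1<\ell\}$. Its operator is symmetric and in divergence form, with ellipticity constants independent of $\eps$.

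By comparison, the heat kernel is dominated by the Dirichlet kernel of each of the half-planes $\{x_1>0\}$ and $\{x_1<\ell\}$. These obey Aronson's bound $C\tau^{-1}e^{-c|x-x'|^2/\tau}$ \cite{Aro}. The boundary H\"older estimate in (DG), rescaled to radius $\sqrt\tau/2$, adds the factor $\min\{1,d(x_1')/\sqrt\tau\}^\mu$. By symmetry the same holds with $d(x_1)$. The kernel of the original problem is therefore at most
\[
k_\tau(x_1,x_1')=C\tau^{-1}e^{-c|x_1-x_1'|^2/\tau}\min\Big\{1,\frac{d(x_1)}{\sqrt\tau},\frac{d(x_1')}{\sqrt\tau}\Big\}^\mu .
\]
Duhamel's formula and direct integration give the assertions.
\end{proof}

\begin{lemma}\label{frac}
Let $W$ have zero initial and Dirichlet data in $\Omega^f_\eps$, and suppose that $\langle\partial_tW,\phi\rangle+\fa_\eps(W,\phi)$ is majorized by $(m_j)$. Then
\[
|W|\le C\eps\sum_jm_je^{-\kappa(j-i)_+}\quad\text{in }Y^i_\eps\times(0,T).
\]
\end{lemma}
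\begin{proof}
By linearity we may assume that the data are supported in the single cell $j$. In the variables $\xi=x/\eps$, $\tau=t/\eps$, the equation has the form $\fa$ and data of norm at most $\eps m_j$. Put $z=e^{-\kappa(\xi_1-j)}W$ and test with $e^{-\kappa(\xi_1-j)}z$. Lemma~\ref{outlet}(i) gives
\[
\tfrac12\tfrac d{d\tau}\|z\|_2^2+c\|z\|_{H^1}^2\le C\eps m_j\|z\|_{H^1}.
\]
Thus $\|z\|_2\le C\eps m_j$ for all $\tau$. By (DG), $|W|\le C\eps m_je^{\kappa(i-j)}$ in cell $i$. This is the claim for $i\le j+1$.

Let $K=C\eps m_je^\kappa$ be the bound in cell $j+1$. Test with $(\pm W-K)_+\mathbf 1_{\{\xi_1>j+1\}}$. The data and the convective term contribute nothing, so $|W|\le K$ in all later cells.
\end{proof}

\begin{proposition}\label{stab}
Let $R$ be bounded and admissible, and let $\eta>0$. Suppose that its fracture residual is majorized by $(m_j)$ with $\eps\sum m_j\le\eta$, and that its bulk residuals are majorized by
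\begin{equation}\label{maj}
\fm=\eta\Big(1+\frac{e^{-\kappa d/\eps}}\eps+\frac\omega{\ell-x_1+\eps}+\frac{\omega L}\eps\mathbf 1_{I_{n-1}}\Big).
\end{equation}
Then, for small $\eps$, the error $E=u_\eps-R$ satisfies
\begin{gather}
|E^\pm|\le C\eta\Big(1+\omega L\Big(\frac\eps{\ell-x_1+\eps}\Big)^\mu\Big)\le C\eta\Lambda^\omega,\qquad|E^f|\le C\eta,\label{stab1}\\
\|E^\pm\|_\pm\le C\eta L^\omega,\qquad\|(\ell-x_1)\nabla E^\pm\|_{L^2}\le C\eta,\qquad\|E^f\|_f\le C\sqrt\eps\,\eta.\label{stab2}
\end{gather}
\end{proposition}

\begin{proof}
{\bf1.} \emph{The bulk residual.} Put $P(x_1)=\int_0^T\!\int_0^\ell k_\tau(x_1,y)\fm(y)\,dy\,d\tau$. The first three terms of $\fm$ are at most $C\eta/d$. For $x>0$ the integral
\[
\int_0^\infty\Big(\frac{\min\{x,y\}}{|x-y|}\Big)^\mu\frac{dy}y
\]
is finite and independent of $x$. By \eqref{kint}, these terms contribute at most $C\eta$ to $P$. The last term contributes at most $C\omega\eta L(\eps/(\ell-x_1+\eps))^\mu$. So $P$ obeys the first bound in \eqref{stab1}. That bound is at most $C\eta\Lambda^\omega$, because $s^{-\mu}\log s$ is bounded for $s\ge1$.

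\smallskip
{\bf2.} \emph{The coupling.} Let $A(t)$ be the supremum of $(|E^\pm|-P)_+$ over both bulk domains up to time $t$. Let $B_i(t)$ be the supremum of $|E^f|$ over $Y^i_\eps\times(0,t)$. Both are finite, by Lemmas~\ref{bulk} and \ref{frac} and the boundedness of the data.

Up to time $t$, the right-hand side of the equation for $E^f$ is majorized by $m_j+C(\eta\Lambda_j+A(t)+B_j(t))$. Lemma~\ref{frac} gives
\[
B_i\le C(\eta+A)+C\eps\sum_je^{-\kappa(j-i)_+}B_j .
\]
If $\sigma\eps\le\kappa/2$, then $\eps\sum_je^{\sigma\eps(j-i)-\kappa(j-i)_+}\le C(\sigma^{-1}+\eps)$. Fix $\sigma$ large and consider $\max_ie^{-\sigma\eps i}B_i$. For small $\eps$ the sum is absorbed, and $B_i\le C(\eta+A)$.

The right-hand side for $E^\pm$ is now majorized by $\fm+C(\eta\Lambda+A(t))$. Since $\|\Lambda\|_{L^2}\le C$, Lemma~\ref{bulk} gives
\[
A(t)\le C\eta+C\int_0^t(t-s)^{-3/4}A(s)\,ds .
\]
The weakly singular Gronwall inequality yields $A\le C\eta$. This proves \eqref{stab1}.

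\smallskip
{\bf3.} \emph{Energy.} Testing the bulk equation with $E^\pm$ and using \eqref{stab1} gives
\[
\|E^\pm\|_\pm^2\le C\int_0^\ell(\fm+\eta\Lambda)\,\eta\Lambda^\omega dx_1\le C\eta^2L^{2\omega}.
\]
Testing with $\rho^2E^\pm$, where $\rho=\ell-x_1$, gives
\[
\|\rho\nabla E^\pm\|^2_{L^2}\le C\|E^\pm\|_{L^2}^2+C\int_0^\ell\rho^2(\fm+\eta\Lambda)\,\eta\Lambda\,dx_1\le C\eta^2 .
\]
In the fracture the right-hand side is majorized by $\tilde m_j=m_j+C\eta\Lambda_j$, and $\eps\sum\tilde m_j\le C\eta$. Testing with $E^f$ gives
\[
\|E^f\|_f^2\le C\eps^2\sum_j\tilde m_j\big(\eta+\|\nabla E^f\|_{L^2}\big)\le C\eps\eta^2+C\sqrt\eps\,\eta\|E^f\|_f .\qedhere
\]
\end{proof}

\subsection{The approximation and the main estimates}
Choose $\theta\in C_c^\infty(-1,1)$ with $0\le\theta\le1$ and $\sum_j\theta(s-j)=1$. Put $\theta_j(x_1)=\theta(x_1/\eps-j)$. Let $\chi\in C_c^\infty(-\mathfrak h^-,\mathfrak h^+)$ equal $1$ near $0$.

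For $1\le j\le n-1$ define
\begin{gather*}
\delta_j^\pm(t)=\eps^{-1}\big(u_0^\pm(j\eps,0,t)-u_0^\pm((j-1)\eps,0,t)\big),\\
g_j^\pm=\Upsilon_0^\pm(\cdot,j\eps,t)/D^\pm-\delta_j^\pm\nu_1-\partial_2u_0^\pm(j\eps,0,t)\nu_2,\qquad Z_j^\pm=\mathcal Z^\pm[g_j^\pm].
\end{gather*}
This is \eqref{Zdef} with $\partial_1u_0^\pm$ replaced by a difference quotient. Put $\mathsf r_j=\mathsf r(j\eps,t)$, and let $N_j$ be the corresponding solution in Lemma~\ref{cell}. The solvability conditions hold by \eqref{hom}.

For $j=0$ and $j=n$ we set $g_j^\pm$, $Z_j^\pm$, $\mathsf r_j$ and $N_j$ equal to zero. With $\Pi_\eps(x)=\Pi((x-\ell e_1)/\eps)$, our approximation is
\begin{equation}\label{appr}
\begin{aligned}
R^\pm_\eps&=u_0^\pm+\eps\chi(x_2)\sum_j\theta_j(x_1)Z_j^\pm(\tfrac x\eps,t),\\
R^f_\eps&=w_0+\eps\sum_j\theta_j(x_1)N_j(\tfrac x\eps,t)+(1-\theta_0)\big(q(t)-w_0(\ell,t)\big)\Pi_\eps .
\end{aligned}
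\end{equation}

\begin{theorem}\label{main}
Assume {\rm A1--A4}. There are $C,\eps_0>0$ such that, for all $\eps<\eps_0$ and all $\alpha,\beta\ge1$,
\begin{align}
|u^\pm_\eps-u_0^\pm|&\le C\eps\,\Lambda(x_1)^\omega&&\text{in }\Omega^\pm_\eps\times(0,T),\label{m1}\\
\big|u^f_\eps-w_0-(q-w_0(\ell,t))\Pi_\eps\big|&\le C\eps&&\text{in }\Omega^f_\eps\times(0,T),\label{m2}
\end{align}
and
\begin{equation}\label{m3}
\|u^\pm_\eps-R^\pm_\eps\|_\pm\le C\eps L^\omega,\qquad\|u^f_\eps-R^f_\eps\|_f\le C\eps^{3/2}.
\end{equation}
For either value of $\omega$ and every $p<\infty$,
\begin{equation}\label{m4}
\sup_t\|u^\pm_\eps-u_0^\pm\|_{L^p(\Omega^\pm_\eps)}+\|(\ell-x_1)\nabla(u^\pm_\eps-R^\pm_\eps)\|_{L^2(\Omega^\pm_\eps\times(0,T))}\le C_p\,\eps .
\end{equation}
Under the assumptions of \cite{MPR}, $\omega=0$ and no logarithm occurs.
\end{theorem}

\begin{proof}
{\bf1.} \emph{Size of the correctors.} Lemma~\ref{reg} gives
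\[
\|g_j^\pm\|_\infty\le C\Lambda_j^\omega,\qquad\|\partial_tg_j^\pm\|_\infty\le C/\eps,\qquad\|\mathsf r_j\|\le C,\qquad\|\partial_t\mathsf r_j\|\le C\Lambda_j .
\]
For the second bound we used $\partial_2u_0^\pm=\pm\oU^\pm/D^\pm$ and the boundedness of $\partial_tu_0^\pm$. For the last we used $\partial_tw_0=-\hat v\partial_1w_0-\oH$. By Lemmas~\ref{cell}--\ref{wall},
\begin{equation}\label{size}
|R^\pm_\eps-u_0^\pm|\le C\eps\Lambda^\omega,\qquad
\big|R^f_\eps-w_0-(q-w_0(\ell,t))\Pi_\eps\big|\le C\eps .
\end{equation}
The correctors vanish at $t=0$ by A3, and those built from $Z_j^\pm$ and $N_j$ vanish at $x_1=0$ and $x_1=\ell$. So $R_\eps$ is admissible. It remains to verify the hypotheses of Proposition~\ref{stab} with $\eta=C\eps$.

\smallskip
{\bf2.} \emph{The bulk residual.} Omit the sign. Terms containing derivatives of $\chi$ are exponentially small. On $I_i$ only $\theta_i$ and $\theta_{i+1}$ are nonzero, and $\theta_i'=-\theta_{i+1}'$. Put $\widetilde Z=Z_{i+1}-Z_i$. Since each $Z_j$ is harmonic, the corrector $\mathcal C=\eps\sum\theta_jZ_j$ satisfies on $I_i$
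\[
\Delta\mathcal C=2\theta_{i+1}'\partial_{\xi_1}\widetilde Z+\eps\theta_{i+1}''\widetilde Z,\qquad
\partial_\nu\mathcal C=\sum_j\theta_jg_j+\eps\theta_{i+1}'\widetilde Z\nu_1 .
\]
Set $\sigma_i=\|g_{i+1}-g_i\|_\infty$. By Lemma~\ref{wall}, both $\int|\Delta\mathcal C|\,dx_2$ and the last flux term are at most $C\sigma_i$. By \eqref{regu},
\begin{equation}\label{sigma}
\sigma_i\le C\eps(\ell-i\eps)^{-\omega}\quad(1\le i\le n-2),\qquad\sigma_0\le C,\qquad\sigma_{n-1}\le CL^\omega .
\end{equation}
The vertical integrals of $|\partial_t\mathcal C|$ and $|F(R_\eps)-F(u_0)|$ are at most $C\eps$.

The remaining flux residual is
\[
\Upsilon(R_\eps)-D\nabla u_0(x,t)\cdot\nu-D\sum_j\theta_jg_j .
\]
For $1\le i\le n-2$ it is a convex combination, over $j=i,i+1$, of the expressions
\[
\big[\Upsilon(R_\eps)-\Upsilon_0(\tfrac x\eps,j\eps,t)\big]-D\big[\nabla u_0(x,t)-(\delta_j,\partial_2u_0(j\eps,0,t))\big]\cdot\nu .
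\]
By \eqref{size} and Lemma~\ref{reg}, the first bracket is at most $C\eps\Lambda^\omega+Ce^{-\kappa(\ell-x_1)/\eps}$. The second is at most $C\eps(\ell-i\eps)^{-\omega}$. On $I_0$ the flux residual is bounded. On $I_{n-1}$ it is at most $CL^\omega$, because the wall stays at distance at least $c\eps$ from $\ell e_1$. Hence the bulk residual is majorized by \eqref{maj} with $\eta=C\eps$.

\smallskip
{\bf3.} \emph{The fracture residual.} Let $G_j$ be the second entry of $\mathsf r_j$. The cell problem, tested with $\theta_j\phi$, reads $\fa_\eps(\eps N_j,\theta_j\phi)=-\langle\mathsf r_j,\theta_j\phi\rangle_\eps$. Moving $\theta_j$ onto $N_j$ gives
\begin{multline*}
\int\partial_tw_0\,\phi+\fa_\eps\Big(w_0+\eps\sum_j\theta_jN_j,\phi\Big)+\eps\int_{\Sigma_\eps}H_0\phi
=\Big\langle\mathsf r-\sum_j\theta_j\mathsf r_j,\phi\Big\rangle_\eps\\
+\sum_j\int\eps\theta_j'\Big[\eps N_j\D e_1\cdot\nabla\phi+\big(V_1N_j-e_1\cdot\D\nabla_\xi N_j-e_1\cdot G_j\big)\phi\Big]dx .
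\end{multline*}
On $I_i$ the last sum involves only the bounded factor $\eps\theta_{i+1}'$ and the differences $N_{i+1}-N_i$ and $G_{i+1}-G_i$.

For $i\le n-2$, Lemma~\ref{reg} shows that all entries of $\mathsf r$ vary by at most $C\eps\Lambda_i$ over $I_i$, uniformly in $\xi$. Also $\mathsf r(0,t)=0$, by A3 and \eqref{hom}, which agrees with our choice $\mathsf r_0=0$. By Lemma~\ref{cell}, the right-hand side is majorized on cell $i$ by $C\eps\Lambda_i$. On the last cell it is majorized by $C$.

There are four further terms. The term $\eps\sum\theta_j\partial_tN_j$ is at most $C\eps\Lambda_i$. The difference $H(R_\eps)-H_0$ is at most $C\eps\Lambda_i+Ce^{-\kappa(n-i)}$. The time derivative of the outlet layer is at most $Ce^{-\kappa(n-i)}$. Finally, the cutoff $1-\theta_0$ produces a functional majorized by $C\eps^{-1}e^{-\kappa n}$. Altogether the residual is majorized by
\[
m_i=C\big(\eps\Lambda_i+e^{-\kappa(n-i)}\big),\qquad\text{and}\qquad\eps\sum_im_i\le C\eps .
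\]

Proposition~\ref{stab} and \eqref{size} now give \eqref{m1}--\eqref{m4}, since $\Lambda$ is bounded in every $L^p(0,\ell)$ with $p<\infty$.
\end{proof}

\begin{corollary}
Fix $\alpha,\beta\ge1$, and let $(u_*^\pm,w_*)$ solve \eqref{hom} with $a$ and $b$ replaced by their limits as $\eps\to0$. Then \eqref{m1} and \eqref{m2} hold for $(u_*^\pm,w_*)$, with the additional error $C\eps^{\alpha-1}$ if $\alpha>1$, and $C\eps^{\beta-1}$ if $\alpha=1<\beta$. If $\alpha>1$, then $w_*=0$ and the two limiting bulk problems decouple.
\end{corollary}
\begin{proof}
By Step~1 of Lemma~\ref{reg}, the solution of \eqref{hom} is Lipschitz in $(a,b)$ in the supremum norm. For $a=0$ we have $w_0=0$ for every $b$, because $\Psi$ vanishes at zero concentration.
\end{proof}

\begin{corollary}\label{local}
Fix $\alpha=\beta=1$. Suppose that the bounds in {\rm A3} hold only on bounded sets of concentrations, and that \eqref{hom} has a bounded continuous solution on $[0,T]$. Then for small $\eps$ problem \eqref{probl} has a unique bounded solution on $[0,T]$, and Theorem~\ref{main} holds. In particular, this covers linear and mass-action kinetics.
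\end{corollary}
\begin{proof}
Cut off the nonlinearities outside the ball of radius
\[
1+\max_\pm\|u_0^\pm\|_\infty+\|w_0\|_\infty+\|\Pi\|_\infty\|q-w_0(\ell,\cdot)\|_\infty .
\]
By \eqref{m1} and \eqref{m2}, the solution of the modified problem stays in this ball for small $\eps$. Any two bounded solutions solve a common truncated problem and hence coincide.
\end{proof}

\section{Complete expansion and sharpness}\label{s6}

\subsection{Expansion to every order}
We now impose the symmetry and support conditions of \cite{MPR} and assume infinite smoothness in the slow variables. The microstructure may remain rough.
\begin{description}
\item[A5] $h_\pm$ are even. The functions in A3 and A4 are $C^\infty$ in all variables except $\xi$, and each derivative is bounded uniformly in $\xi$. The functions $F^\pm$ vanish for $x$ outside a compact subset of $\Omega^\pm$. The functions $\Upsilon^\pm,\Phi^\pm,\Psi$ vanish for $x_1$ outside a compact subset of $(0,\ell)$. Finally, $F^\pm(0,x,t)$ and $q(t)$ vanish to infinite order at $t=0$.
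\end{description}
Consider the partial sums, with $\mathcal B_0^\pm=\mathcal N_0=0$,
\begin{align*}
U_M^\pm&=\sum_{j=0}^M\eps^j\Big(u_j^\pm(x,t)+\chi(x_2)\mathcal B_j^\pm(\tfrac x\eps,x_1,t)\Big),\\
U_M^f&=\sum_{j=0}^M\eps^j\Big(w_j(x_1,t)+\mathcal N_j(\tfrac x\eps,x_1,t)+(1-\theta_0)\Pi_j(\tfrac{x-\ell e_1}\eps,t)\Big).
\end{align*}

\begin{theorem}\label{allorders}
Assume {\rm A1--A5}. The recurrence \eqref{r1}--\eqref{r4} below determines all coefficients. They depend smoothly on $(a,b)\in[0,1]^2$ and not otherwise on $\eps$. For every $M\ge0$ and small $\eps$, uniformly in $\alpha,\beta\ge1$,
\begin{gather*}
\|u^\pm_\eps-U_M^\pm\|_{L^\infty}+\|u^f_\eps-U_M^f\|_{L^\infty}\le C_M\eps^{M+1},\\
\|u^\pm_\eps-U_M^\pm\|_\pm\le C_M\eps^{M+1/2},\qquad\|u^f_\eps-U_M^f\|_f\le C_M\eps^{M+1}.
\end{gather*}
\end{theorem}

Taylor expansion of the coefficients in $(a,b)$ turns this, for fixed $\alpha$ and $\beta$, into a complete expansion in the powers $\eps^{j+k(\alpha-1)+l(\beta-1)}$.

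\begin{proof}
{\bf1.} \emph{The recurrence.} Terms with negative index are zero. Put $y_j=w_j+\mathcal N_j$ and $J_j=\D(\nabla_\xi y_j+e_1\partial_{x_1}y_{j-1})$. Let $F_j^\pm$ be the coefficient of $\eps^j$ in the formal expansion of $F^\pm(\sum\eps^iu_i^\pm,x,t)$. Define $\Upsilon_j^\pm$ and $H_j$ in the same way, substituting the series
\[
\sum_i\eps^i\Big(\mathcal B_i^\pm+\sum_{l=0}^i\frac{\xi_2^l}{l!}\partial_2^lu^\pm_{i-l}(x_1,0,t)\Big)\qquad\text{and}\qquad\sum_i\eps^iy_i .
\]
Omitting the signs, we require
\begin{equation}\label{r1}
\partial_tu_j-D\Delta u_j=F_j\quad\text{in }\Omega^\pm,
\end{equation}
\begin{equation}\label{r2}
\begin{aligned}
-\Delta_\xi\mathcal B_{j+1}&=2\partial_{\xi_1}\partial_{x_1}\mathcal B_j+(\partial_{x_1}^2-D^{-1}\partial_t)\mathcal B_{j-1}&&\text{in }\Xi^\pm,\\
\partial_\nu\mathcal B_{j+1}&=\frac{\Upsilon_j}D-\nu_1\partial_{x_1}\mathcal B_j-\sum_{l=0}^j\frac{\xi_2^l}{l!}\,\nu\cdot\nabla\partial_2^lu_{j-l}(x_1,0,t)&&\text{on }S^\pm,
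\end{aligned}
\end{equation}
\begin{equation}\label{r3}
\fa(\mathcal N_{j+1},\phi)=-\big\langle\big(\partial_ty_j+V_1\partial_{x_1}y_j-\partial_{x_1}J_j\cdot e_1,\ \partial_{x_1}y_j\,\D e_1,\ H_j\big),\phi\big\rangle,
\end{equation}
\begin{equation}\label{r4}
\fa(\Pi_j,\phi)=-\int_{\mathcal Y^-}\partial_t\Pi_{j-1}\,\phi,\qquad\Pi_j|_{\xi_1=0}=\delta_{j0}\,q(t)-y_j(\xi,\ell,t).
\end{equation}
These problems are solved by Lemmas~\ref{wall}, \ref{cell} and \ref{outlet}, respectively, and $\delta_{j0}$ is the Kronecker symbol. The functions $u_j$ and $w_j$ have the same zero initial and boundary values as in \eqref{hom}.

\smallskip
{\bf2.} \emph{Solvability and smoothness.} We prove three properties by induction.
\begin{enumerate}
\item[(a)] All coefficients are smooth in the slow variables and in $(a,b)$, with values in the spaces of those lemmas. They vanish to infinite order at $t=0$.
\item[(b)] $w_j$ and $\mathcal N_j$ vanish near $x_1=0$.
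\item[(c)] $u_j$ and $\mathcal B_j$ extend smoothly across $x_1=0$ as odd functions under $(x_1,\xi_1)\mapsto(-x_1,-\xi_1)$, and likewise across $x_1=\ell$.
\end{enumerate}
Suppose that $u_i,w_i$ are known for $i<j$, and $\mathcal B_i,\mathcal N_i$ for $i\le j$. For $j=0$, equation \eqref{r1} and the solvability conditions for \eqref{r2} and \eqref{r3} form problem \eqref{hom}. For $j\ge1$ they form the linearization of \eqref{hom} at $(u_0^\pm,w_0)$, for the unknowns $(u_j^\pm,w_j)$, with known smooth sources that vanish to infinite order at $t=0$.

The bulk source has compact support, and the transport source vanishes near the inlet. Near the ends of the interface the reactions vanish, $\nu_1$ is odd and $\nu_2$ is even. By (c), the known boundary source therefore has a smooth odd extension. So the bulk problem may be viewed on a periodic strip.

Step~1 of Lemma~\ref{reg} gives a unique bounded solution. Apply its comparison argument successively to the equations differentiated in $t$, $a$ and $b$, with the solution extended by zero to $t<0$. At each stage the coefficients and sources are Lipschitz in these variables by the preceding stage. Hence all derivatives in $(t,a,b)$ are bounded and vanish at $t=0$. They are in $C^\mu$ with respect to $x$, by (DG) and the transport equation.

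Suppose that all these derivatives are in $C^{k,\mu}$ with respect to $x$. The transport equation expresses $\partial_1w_j$ through them. The elliptic Schauder estimate on the periodic strip applies to \eqref{r1} at fixed time. So they are all in $C^{k+1,\mu}$. Thus $u_j$ and $w_j$ are smooth, and $u_j$ is odd. By integration along characteristics, $w_j$ vanishes near the inlet.

We can now solve \eqref{r2}--\eqref{r4}. The solution operators are bounded and linear, which gives (a). Uniqueness gives (b) and (c).

\smallskip
{\bf3.} \emph{Residuals.} By (c) and periodicity, $\mathcal B_j(x/\eps,x_1,t)=0$ at $x_1=0$ and $x_1=\ell$. Together with (a), (b) and \eqref{r4}, this shows that $U_M$ is admissible.

The substitution $\xi=x/\eps$ in the weak cell identities is justified for products of a function of $\xi$ and a function of $x_1$ as in Theorem~\ref{main}. The general case follows by extending smoothly in $x_1$ and expanding in a Fourier series. The same expansion bounds the cellwise $L^2$ norms.

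The layers $\mathcal B_j$ are exponentially small on the support of $F^\pm$. The layers $\Pi_j$ are exponentially small on the supports of the surface reactions. By \eqref{r1}--\eqref{r4} and Taylor's formula, the volume residual in the bulk is $\mathcal O(\eps^{M+1}+\eps^{M-1}\varpi(x/\eps))$, and the flux residual is $\mathcal O(\eps^M)$. So the bulk residual is majorized by $C\eps^M$. In the fracture all terms of order lower than $\eps^M$ cancel, and the residual is majorized by $m_j=C\eps^M$.

Since $\omega=0$, Proposition~\ref{stab} applies with $\eta=C\eps^M$. Use it for $U_{M+1}$. The difference $U_{M+1}-U_M$ is $\mathcal O(\eps^{M+1})$ in $L^\infty$ and in $\|\cdot\|_f$, and $\mathcal O(\eps^{M+1/2})$ in $\|\cdot\|_\pm$. The theorem follows.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{sharp}
Let $\alpha=\beta=1$, and assume {\rm A1--A4} in {\rm(i)} and {\rm(ii)}.

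{\rm(i)} With $Z^\pm$ from \eqref{Zdef},
\[
\lim_{\eps\to0}\frac1\eps\|\nabla(u^\pm_\eps-u_0^\pm)\|^2_{L^2(\Omega^\pm_\eps\times(0,T))}=\mathcal J^\pm:=\int_0^T\!\!\int_0^\ell\|\nabla_\xi Z^\pm\|^2_{L^2(\Xi^\pm)}\,dx_1\,dt .
\]
If $\mathcal J^\pm>0$, then $\|u^\pm_\eps-u_0^\pm\|_{L^\infty}\ge c\eps$ for small $\eps$.

{\rm(ii)} If $g_\ell^+\not\equiv0$ and $h_+$ is not constant, then for small $\eps$
\[
\|u^+_\eps-u_0^+\|_{L^\infty}\ge c\eps L,\qquad\|u^+_\eps-R^+_\eps\|_+\ge c\eps L .
\]

{\rm(iii)} There are data satisfying {\rm A1--A5} for which
\[
\max_t\|u^+_\eps-u_0^+\|_{L^2}\ge c\eps,\qquad\|u^+_\eps-R^+_\eps\|_+\ge c\eps,\qquad\|u^f_\eps-R^f_\eps\|_f\ge c\eps^{3/2},
\]
and the supremum of the left-hand side of \eqref{m2} is at least $c\eps$.

{\rm(iv)} For each $0<\vartheta<1$, estimate \eqref{m2} can fail if $\Phi^+$ is only of class $C^{1,\vartheta}$. The error can be at least $c\eps^{(1+\vartheta)/2}$.
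\end{proposition}

\begin{proof}
(i) By \eqref{m3} we may replace $u^\pm_\eps$ by $R^\pm_\eps$. By \eqref{regu} and \eqref{sigma}, for $1\le i\le n-2$ the $L^2$ norm of $\nabla(R^\pm_\eps-u_0^\pm)$ over the part of the bulk with $x_1\in I_i$ is
\[
\eps\|\nabla_\xi Z^\pm(\cdot,i\eps,t)\|_{L^2(\Xi^\pm)}+\mathcal O\big(\eps^2/(\ell-i\eps)\big).
\]
The two end intervals contribute $\mathcal O(\eps L)$. Squaring and summing gives a Riemann sum for $\eps\mathcal J^\pm$, up to $o(\eps)$.

Next test the equation for $u^\pm_\eps-u_0^\pm$ with this difference. Its source is bounded, and its flux is bounded in $L^1$. Hence $\|\nabla(u^\pm_\eps-u_0^\pm)\|_{L^2}^2\le C\|u^\pm_\eps-u_0^\pm\|_{L^\infty}$, which proves the second claim.

\smallskip
(ii) Since $\nu_1\not\equiv0$, the function $Z^*=\mathcal Z^+[\nu_1]$ is not zero. For each fixed integer $K\ge1$, formula \eqref{sing} gives
\[
Z^+_{n-K}=-\frac{2g_\ell^+(t)}{\pi D^+}\,L\,Z^*+\mathcal O_K(1)\quad\text{in }H^1\cap L^\infty .
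\]
For $K\ge2$, the supremum of $|R^+_\eps-u_0^+|$ over $x_1\in I_{n-K}$ and $t$ is therefore at least $c\eps L-C_K\eps$, with $c$ independent of $K$. On the same set, \eqref{stab1} gives $|u^+_\eps-R^+_\eps|\le C\eps(1+LK^{-\mu})$. Fixing $K$ large proves the first bound.

On $I_{n-1}$ the corrector is $\eps\theta_{n-1}Z^+_{n-1}$. The function $\theta(\xi_1)Z^*$ equals $Z^*$ near $\xi_1=0$ and vanishes near $\xi_1=1$. By unique continuation it is not harmonic. Choose $\psi\in C_c^\infty(\Xi^+)$ with $\int\nabla(\theta Z^*)\cdot\nabla\psi\ne0$, and $\zeta\in C_c^\infty(0,T)$ with $\int\zeta g_\ell^+\ne0$. Put $\phi=\zeta(t)\psi(x/\eps-(n-1)e_1)$, so that $\|\nabla\phi\|_{L^2}\le C$.

The equations and the boundedness of the solutions give $\iint\nabla(u^+_\eps-u_0^+)\cdot\nabla\phi=\mathcal O(\eps^2)$. On the other hand, $|\iint\nabla(R^+_\eps-u_0^+)\cdot\nabla\phi|\ge c\eps L$. The second bound follows.

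\smallskip
(iii) Take one species, $h_\pm=1$, $T_0=\emptyset$, $\D=I$ and $V=e_1$. Let $\Upsilon^\pm$, $\Phi^-$, $F^-$ and $q$ vanish. Let $F^+=F^+(x,t)\ge0$ satisfy A5 and be nonzero for every $t>0$. Put $\Phi^+=-2\zeta(x_1)\tanh u^+$, where $0\le\zeta\in C_c^\infty(0,\ell)$ and $\zeta\not\equiv0$. By the strong maximum principle, $u_0^+(x_1,0,t)>0$ for $0<x_1<\ell$ and $t>0$.

Here $R^+_\eps=u_0^+$ and $\mathcal B_1^+=0$. The solvability condition for \eqref{r2} with $j=1$ is $\partial_2u_1^+=-\partial_2^2u_0^+$ on $x_2=0$. If $u_1^+$ were zero, the trace of $u_0^+$ would solve the one-dimensional heat equation with zero data. This contradicts its positivity.

To the right of $\operatorname{supp}\zeta$, the solvability condition for \eqref{r3} is $(\partial_t+\partial_1)w_1=\partial_1^2w_0$. In this region $w_0$ is a nonzero function of $x_1-t$ that vanishes at $t=0$. It is therefore not affine, and $w_1\not\equiv0$.

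Theorem~\ref{allorders} gives $u^+_\eps-u_0^+=\eps u_1^++\mathcal O(\eps^2)$. Away from the outlet it gives $u^f_\eps-R^f_\eps=\eps w_1+\mathcal O(\eps^2)$ and $u^f_\eps-w_0=\eps(w_1+\mathcal N_1)+\mathcal O(\eps^2)$. Since $\langle\mathcal N_1\rangle=0$, all four bounds follow.

\smallskip
(iv) In the preceding example replace $\Phi^+$ by $-2\psi(u^+)f(x_1,t)$, where
\[
f=\zeta(x_1,t)\,|x_1-t-\ell/2|^{1+\vartheta}.
\]
Here $\zeta\ge0$ is a bump function with small support centered at $(\ell/2+t_*,t_*)$, and $t_*>0$ is small. The bounded smooth function $\psi$ vanishes at $0$ and equals $1$ near the values of $u_0^+$ on $\operatorname{supp}\zeta$.

The bulk problem does not depend on the fracture, so \eqref{m1} still holds. For small $\eps$, the cross-sectional mean $\bar w$ of $u^f_\eps$ therefore solves
\[
\partial_t\bar w+\partial_1\bar w-\eps\partial_1^2\bar w=f
\]
with zero data. For $t\le2t_*$ the whole-line solution is exponentially small at $x_1=0$ and $x_1=\ell$. By the maximum principle it differs from $\bar w$ by an exponentially small amount. Its Gaussian representation gives $\bar w(\ell/2+2t_*,2t_*)\ge c\eps^{(1+\vartheta)/2}$. But $w_0$ vanishes on the characteristic $x_1=\ell/2+t$.
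\end{proof}

\begin{remark}
For flat walls, the bulk approximation of \cite{MPR} differs from $u_0^\pm$ by $\mathcal O(\eps)$ in the energy norm. In that case $\mathcal J^\pm>0$ as soon as $\Upsilon_0^\pm$ depends on $\xi$. By (i), the error of that approximation is then exactly of order $\eps^{1/2}$, so the new correctors are needed.
\end{remark}

\begin{remark}
Case (ii) occurs for the linear exchange law $\Upsilon^+=-\Phi^+=u^+-u^f$, with $F^+=t$ and all other reactions zero; see Corollary~\ref{local}. The limit system is cooperative, so $w_0(\ell,t)>0$ and $g_\ell^+(t)<0$ for $t>0$.
\end{remark}

\section{Conclusions}\label{s7}

{\bf1.} The hyperbolic--parabolic model \eqref{hom} describes the microscopic concentrations to first order in $\eps$, and this order is optimal. The result needs no symmetry or smoothness of the microstructure beyond A1 and A2, and no localization of the reactions. Two effects occur at the outlet: the convective layer $\Pi$ in the fracture, and a logarithmic loss in the bulk when the effective exchange flux does not vanish there. For smooth localized data and even walls, any prescribed algebraic accuracy can be reached.

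{\bf2.} Two questions are not settled here. First, Theorem~\ref{allorders} uses evenness and compact support. Without them the higher terms require corner layers, which we have not constructed. Second, we do not treat $\alpha<1$ or $\beta<1$. Some further structure, such as dissipativity, is needed in that range. Indeed, in the example of Proposition~\ref{sharp}(iv) with $\vartheta=1$, assumptions A1--A4 hold, but for $\alpha<1$ the mean $\bar w$ is multiplied by $\eps^{\alpha-1}$ and becomes unbounded.

\end{document}
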